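\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\newcommand{\MUG}{MU^{(\!(G)\!)}}
\newcommand{\BPG}{BP^{(\!(G)\!)}}
\newcommand{\BPGm}{BP^{(\!(G)\!)}\langle m\rangle}
\newcommand{\SliceSS}{\operatorname{SliceSS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\HZ}{H\underline{\mathbb{Z}}_{(2)}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
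\newcommand{\cM}{\mathcal{M}}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\Oi}{\Omega^\infty}
\newcommand{\Oz}{\Omega^\infty_0}
\newcommand{\Si}{\Sigma^\infty}

\title[Vanishing lines for connective theories]{Vanishing lines for connective Hill--Hopkins--Ravenel theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Duan, Li, and Shi that the integer-graded slice spectral sequence of $BP^{(\!(C_{2^n})\!)}\langle m\rangle$ has a horizontal vanishing line of filtration $2^{h+n}-2^n+1$, where $h=2^{n-1}m$. The proof shows that, in positive stems, this spectral sequence is a direct summand of its periodic counterpart. We also deduce that the homotopy groups of the connective higher real $K$-theories $eo_h$ inject into those of their $K(h)$-localizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

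Let $G=C_{2^n}$. The norm $\MUG$ of Real bordism and its slice spectral sequence were the main tools in the work of Hill, Hopkins, and Ravenel on the Kervaire invariant \cite{HHR}. The quotients
\[\BPGm=\BPG/(G\cdot\bar t_{m+1},\,G\cdot \bar t_{m+2},\dots)\]
are connective models for Lubin--Tate theory at height $h=2^{n-1}m$ \cite{BHSZ}. Their fixed points are the connective higher real $K$-theories $eo_h$ of Carrick and Hill \cite{CH}. The first example is $ko$.

The slice spectral sequence of $\BPGm$ has been computed for $G=C_2$ \cite{HK,Hu}, and for $G=C_4$ with $m=1$ \cite{HHR17} or $m=2$ \cite{HSWX}. In each case the integer-graded $\mathcal E_2$-page spreads over a cone of slope $|G|-1$. Yet after finitely many pages only a horizontal strip remains.

Duan, Li, and Shi explained this pattern for periodic theories. Set
\[N_{h,G}=2^{h+n}-2^n+1.\]
They showed that, once $N_{C_2}^G(\bar v_h)$ is inverted, the $RO(G)$-graded slice spectral sequence has a horizontal vanishing line of filtration $N_{h,G}$ \cite{DLS}. Without the inversion this is false, because all powers of the Euler class $a_\sigma$ survive. They conjectured that the line is nevertheless present in integer degrees \cite[\S1.3]{DLS}. To our knowledge, the computations above are the only cases in which this was known.

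This paper addresses two questions.
\begin{enumerate}
\item Does the connective theory have the conjectured vanishing line for all $n$ and $m$?
\item Is any integer-graded homotopy lost in passing from the connective theory to its periodic or $K(h)$-local version?
\end{enumerate}

\begin{thmx}[Vanishing Line, Theorem~\ref{thm:vanishing}]\label{thm:A}
Let $G=C_{2^n}$ and $h=2^{n-1}m$, where $m,n\geq 1$. In the integer-graded slice spectral sequence of $\BPGm$, every differential $d_r$ with $r>N_{h,G}$ is zero, and the $\mathcal E_\infty$-page vanishes in filtrations $s\geq N_{h,G}$.
\end{thmx}

\begin{thmx}[Detection, Theorem~\ref{thm:detection}]\label{thm:B}
For every subgroup $H\subseteq G$, the map
\[\pi_*\big(\BPGm^H\big)\longrightarrow \pi_*L_{K(h)}\big(\BPGm^H\big)\]
is injective.
\end{thmx}

Theorem~\ref{thm:A} is the conjecture of Duan, Li, and Shi. We do not address whether $N_{h,G}$ is the least possible constant.

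\subsection{The periodic retraction}
Meier, Shi, and Zeng \cite{MSZ} compare slice towers by examining the fiber of a comparison map one isotropy group at a time. At each group they bound the connectivity of the geometric fixed points, using a theorem of Hill and Yarnall \cite{HY}. They apply this method to the maps between localizations $\widetilde E\mathcal F\wedge P^\bullet X$. We apply it to the counit $\Si\Oi Y\to Y$. Write $\Oz M$ for the identity component of $\Oi M$.

\begin{thmx}[Invariance, Theorem~\ref{thm:invariance}]\label{thm:C}
In positive stems, the slice spectral sequence of a $G$-spectrum $M$ is a functor of the pointed $G$-space $\Oz M$.
\end{thmx}

Differentials can therefore be transported along maps that are not infinite loop maps. The map that we need is the following.

\begin{thmx}[Retraction, Theorem~\ref{thm:retraction}]\label{thm:D}
Let $D=N_{C_2}^G(\bar v_h)$. The map of pointed $G$-spaces
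\[\Oz\BPGm\longrightarrow \Oz D^{-1}\BPGm\]
has a retraction up to homotopy. Hence, in positive stems, $\SliceSS(\BPGm)$ is a direct summand of $\SliceSS(D^{-1}\BPGm)$.
\end{thmx}

To prove Theorem~\ref{thm:D}, we show that multiplication by $D$ is equivariantly split on the indecomposables in the homology of these spaces. This too is checked one isotropy group at a time, where it becomes a dimension count for formal groups with an automorphism. Carrick's cofreeness theorem \cite{Car} then converts the algebraic splitting into a map of $G$-spaces. Theorem~\ref{thm:A} follows by combining the retraction with the norm argument of \cite{DLS}. Theorem~\ref{thm:B} uses the same retraction for a larger class of elements $D$.

The nonequivariant model for Theorem~\ref{thm:D} is the splitting of the spaces of $BP\langle h\rangle$ off those of $E(h)$ \cite{Wil75,BW}. Kitchloo and Wilson extended that splitting to $G=C_2$ \cite{KW}. Hill and Hopkins proved that the spaces of $MU_{\mathbb R}$ have free equivariant homology, and they announced an analogue for $\MUG$ \cite{HH}. The idea of giving such spaces a basis of slice cells is theirs. We do not use the announced result, and we prove directly the Borel statement that we need (Proposition~\ref{prop:cells}).

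\subsection{Applications and further questions}

\subsubsection*{Bounds in each stratum}
The lines of slope $2^i-1$, for $0\leq i<n$, stratify the slice spectral sequence \cite{MSZ}. On or above such a line, the differentials $d_{2^i(r-1)+1}$ for $\BPGm$ correspond to the differentials $d_r$ for $BP^{(\!(C_{2^{n-i}})\!)}\langle m\rangle$ \cite{MSZ24}. By Theorem~\ref{thm:A}, their lengths are at most $2^n(2^{h/2^i}-1)+1$.

\subsubsection*{Hurewicz images}
The map $S^0\to L_{K(h)}(\BPGm^H)$ factors through $L_{K(h)}S^0$. By Theorem~\ref{thm:B}, every element of the stable stems that is detected by $eo_h$ is nonzero in the $K(h)$-local sphere.

\subsubsection*{Other quotients}
Our dimension count uses the fact that the generators $\bar t_i$ that we keep form an initial segment.
\begin{quest}
Which of the quotients $\BPG\langle I\rangle$ of \cite{BHLSZ}, for $I$ finite, satisfy an analogue of Theorem~\ref{thm:A}?
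\end{quest}

\subsection{Organization of the paper}
Section~\ref{sec:loop} proves Theorem~\ref{thm:C}. Section~\ref{sec:algebra} contains the algebra of formal groups and permutation modules. In Section~\ref{sec:retraction} we realize this algebra topologically and prove Theorem~\ref{thm:D}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:consequences}.

\subsection*{Notations and conventions}
\begin{enumerate}
\item We work $2$-locally. The group $G=C_{2^n}$ has generator $\gamma$, and $\ell=2^{n-1}$, $h=\ell m$. We write $y^{(j)}=\gamma^jy$.
\item We abbreviate $A=\MUG$ and $R=\BPGm$. Underlying homotopy is denoted $\pi^u_*$, and $A_*=\pi_*^uA$, $R_*=\pi_*^uR$.
\item The regular representation of $K$ is $\rho_K$, and $\rho=\rho_G$.
\item We use the regular slice filtration, with cofiber sequences $P_{t+1}M\to P_tM\to P^t_tM$. The notation $Y\geq t$ means that $Y$ is slice $t$-connective. The group $\pi_kP^t_tM$ lies in stem $k$ and filtration $s=t-k$, and $d_r$ raises $t$ by $r-1$.
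\item A \emph{slice cell} is a spectrum $G_+\wedge_KS^{i\rho_K}$ with $i\in\mathbb Z$ and $K$ \emph{nontrivial}. Its dimension is $i|K|$.
\item A \emph{Borel} map or equivalence is one in the $\infty$-category of spectra with $G$-action.
\end{enumerate}

\section{The slice spectral sequence of an infinite loop space}\label{sec:loop}

Hill and Yarnall \cite[Theorem~2.5]{HY} show that
\begin{equation}\label{eq:HY}
Y\geq t\iff \Phi^KY\text{ is }\lceil t/|K|\rceil\text{-connective for all }K\subseteq G.
\end{equation}
In particular $P_1M$ is the $0$-connected cover of $M$, and $\Oz M=\Oi P_1M$. Positive slices have homotopy only in positive degrees, and the other slices have none there. So the part of $\SliceSS(M)$ in positive stems is $\SliceSS(P_1M)$.

\begin{lem}\label{lem:counit}
Suppose that $Y\geq t\geq 1$. Then $\Si\Oi Y\geq t$, and the fiber of the counit $\Si\Oi Y\to Y$ is $\geq 2t$.
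\end{lem}

\begin{proof}
Fix $K\subseteq G$, and put $c=\lceil t/|K|\rceil\geq1$. Let $\mathcal P$ be the family of proper subgroups of $K$, and consider the cofiber sequence
\[(E\mathcal P_+\wedge Y)^K\longrightarrow Y^K\longrightarrow \Phi^KY.\]
The first term is built from nonnegative suspensions of spectra $Y^H$ with $|H|\leq|K|/2$. By \eqref{eq:HY} and induction on $|K|$, the first term is $\lceil 2t/|K|\rceil$-connective and $Y^K$ is $c$-connective.

Thus $\Phi^K\Si\Oi Y=\Si\Oi(Y^K)$ is $c$-connective. On $K$-geometric fixed points, the counit is the composite
\[\Si\Oi(Y^K)\longrightarrow Y^K\longrightarrow\Phi^KY.\]
The fiber of the first map is $2c$-connective by the Freudenthal theorem. Hence the fiber of the composite is $\lceil 2t/|K|\rceil$-connective. Both claims now follow from \eqref{eq:HY}.
\end{proof}

\begin{thm}[Invariance]\label{thm:invariance}
Let $\phi\colon\Oz M\to\Oz M'$ be a pointed $G$-map, and let $t\geq1$.
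\begin{enumerate}
\item Up to homotopy, $\phi$ has a unique lift $\phi_t\colon\Oi P_tM\to\Oi P_tM'$.
\item Up to homotopy, there is a unique map of $G$-spectra $\phi^t_t\colon P^t_tM\to P^t_tM'$ such that $\Oi\phi^t_t$ is compatible with $\phi_t$.
\end{enumerate}
These maps induce a map $\SliceSS(P_1M)\to\SliceSS(P_1M')$ of integer-graded spectral sequences. It is functorial in $\phi$, and it is the usual map when $\phi$ comes from a map of $G$-spectra.
\end{thm}

\begin{proof}
Put $Z=\Oi P_tM$. By Lemma~\ref{lem:counit}, $\Si Z\geq t$. So $[\Si Z,P_tM']^G\to[\Si Z,P_1M']^G$ is bijective, which gives (1). The fiber of $\Si Z\to P_tM$ is $\geq t+1$. So
\[[P^t_tM,P^t_tM']^G\cong[P_tM,P^t_tM']^G\cong[\Si Z,P^t_tM']^G,\]
which gives (2).

The maps $\phi_t$ and $\Oi\phi^t_t$ induce a map on fibers $\Oi P_{t+1}M\to\Oi P_{t+1}M'$. It lifts $\phi$, so it is homotopic to $\phi_{t+1}$. We obtain a map between the long exact homotopy sequences of the fiber sequences
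\[\Oi P_{t+1}(-)\longrightarrow\Oi P_t(-)\longrightarrow\Oi P^t_t(-).\]
All the spectra here are $0$-connected, so these sequences make up the whole slice exact couple. The last two assertions follow from uniqueness.
\end{proof}

\begin{df}
A \emph{pure} $t$-slice is the smash product of $\HZ$ with a finite wedge of slice cells of dimension $t$.
\end{df}

\begin{lem}\label{lem:pure}
If $Y$ and $Y'$ are pure $t$-slices, then $[Y,Y']^G\to\operatorname{Hom}_G(\pi_t^uY,\pi_t^uY')$ is bijective.
\end{lem}

\begin{proof}
We may assume that $Y=G_+\wedge_KS^{i\rho_K}\wedge\HZ$. The $K$-spectrum $\Sigma^{-i\rho_K}Y'$ is a wedge of spectra $K/H_+\wedge\HZ$. It is therefore the Eilenberg--Mac Lane spectrum of the fixed point Mackey functor of a permutation module $U$. Both groups in the statement are $U^K$.
\end{proof}

\begin{cor}\label{cor:rigid}
Suppose that the positive slices of $M$ and $M'$ are pure. If a pointed $G$-map $\phi\colon\Oz M\to\Oz M'$ is an underlying equivalence, then it is a $G$-equivalence.
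\end{cor}

\begin{proof}
On underlying homotopy, $\phi^t_t$ induces $\pi_t(\phi)$. By Lemma~\ref{lem:pure}, it is an equivalence. The connectivity of the fixed points of $\Oi P_tM$ and $\Oi P_tM'$ tends to infinity with $t$. So in any given range of degrees the five lemma applies, by descending induction on $t$.
\end{proof}

\section{Formal groups on the isotropy strata}\label{sec:algebra}

\subsection{Recollections}
We use the following facts.

\begin{enumerate}
\item[(R1)] The spectrum $A$ is a commutative $G$-ring spectrum. It is cofree, meaning that $A\to A^{EG_+}$ is an equivalence \cite[Theorem~1.1]{Car}. (Cofreeness passes to the $2$-localization, because the geometric fixed points at nontrivial subgroups and the Tate constructions vanish once $2$ is inverted.)

\item[(R2)] The ring $A_*$ is even and free over $MU_*$. Every $a\in\pi^u_{2i}A$ has a unique lift $\bar a\in\pi^{C_2}_{i\rho_{C_2}}A$, and $\gamma^\ell a=(-1)^ia$. The ring $A_*$ is also free over the subring
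\[L=\pi^u_*\BPG=\Zt[t_i^{(j)}: i\geq1,\ 0\leq j<\ell],\qquad |t_i|=2(2^i-1).\]
The map $BP_{\mathbb R}\to A$ gives a Real orientation whose formal group law $F$ is $2$-typical and defined over $L$. With $t_0=1$, the series
\[\psi(x)=\sum\nolimits_{i\geq0}^{F^{(1)}}t_ix^{2^i}\]
is a strict isomorphism $F\to F^{(1)}$, and $\psi^{(\ell-1)}\circ\dots\circ\psi^{(0)}(x)=-[-1]_F(x)$. See \cite[\S5]{HHR} and \cite[\S1.3]{BHSZ}.

\item[(R3)] The spectrum $R$ is an $A$-module quotient of $A$. The map $A_*\to R_*$ is an equivariant ring map onto $\Zt[t_i^{(j)}:i\leq m]$ that kills $t_i^{(j)}$ for $i>m$. There is a wedge $\widehat W_R$ of slice cells and a map $\widehat W_R\to A$ whose underlying spheres represent, up to sign, the monomials of $R_*$. The slices of $R$ are the pure slices that make up $\HZ\wedge\widehat W_R$. See \cite[\S\S5--6]{HHR} and \cite[Theorem~A]{BHLSZ}.
\end{enumerate}

\begin{lem}\label{lem:lift}
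Let $K$ be nontrivial and $t=i|K|$. Every $K$-equivariant homomorphism $\pi^u_tS^{i\rho_K}\to\pi^u_tR$ is induced by a $K$-map $S^{i\rho_K}\to A\to R$.
\end{lem}

\begin{proof}
As a $K$-spectrum, the $t$-dimensional part of $\widehat W_R$ is a wedge of spectra $K/H_+\wedge S^{i\rho_K}$. The invariants of $\Zt[K/H]$ are generated by the image of the transfer $S^0\to\Si K/H_+$.
\end{proof}

Let $v_i\in A_*$ be the Araki generators for $F$, and put $z_i=N_{C_2}^G(\bar v_i)\in\pi^G_{(2^i-1)\rho}A$. Since $F$ and $F^{(j)}$ are strictly isomorphic, the underlying class of $z_i$ satisfies
\begin{equation}\label{eq:zi}
z_i\equiv v_i^{\ell}\pmod{(2,v_1,\dots,v_{i-1})}.
\end{equation}
The ring $\pi^G_{*\rho}A$ is commutative, since the symmetry of $S^\rho\wedge S^\rho$ acts through $\pi_0^GA=\Zt$ by its underlying degree $1$. So it receives a map from the graded polynomial ring $\Lambda=\Zt[z_1,\dots,z_h]$.

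\begin{df}
Let $\mathfrak p=(2,z_1,\dots,z_{h-1})\subset\Lambda$. An element $D\in\Lambda$ is \emph{admissible} if it is homogeneous of positive degree and $D\notin\mathfrak p$.
\end{df}

For example, $z_h$ is admissible. We also write $D$ for its underlying class, which is $G$-invariant modulo $2$. By \eqref{eq:zi}, it is nonzero at every field-valued point of characteristic $2$ where $F$ has height exactly $h$.

\subsection{A Koszul complex for each subgroup}
Let $e$ be a variable with trivial $G$-action. For $a\in\pi^u_{2i}A\otimes\mathbb Q$, we say that $ae^d$ has \emph{dimension} $d$ and \emph{weight} $d-i$. Write $\exp_F(ex)=\sum_{i\geq1} b_ix^i$, and define
\[\cQ=A_*[b_1,b_2,\dots]\subset(A_*\otimes\mathbb Q)[e].\]
This subring does not change if $F$ is replaced by a strictly isomorphic law. In particular it is $G$-stable. We will see that it describes indecomposables in the homology of infinite loop spaces.

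We first give $\cQ$ an equivariant presentation. Recall that over a torsion-free ring, a series is of the form $\sum^F_kB_kx^{2^k}$ exactly when its logarithm involves only the powers $x^{2^k}$. Hence $\exp_F(ex)=\sum^F_k\beta_kx^{2^k}$, where $\beta_0=e$ and the $\beta_k$ generate $\cQ$ over $A_*$. Put
\[T=A_*[e,\ B_k^{(j)}:k\geq1,\ 0\leq j<\ell],\qquad B_k^{(j+\ell)}=-B_k^{(j)},\]
where $B_k$ has dimension $2^k$ and weight $1$. Set $B_0=e$ and $B(x)=\sum^F_kB_kx^{2^k}$. Define $f_k\in T$ by
\[\psi(B(x))=\sum\nolimits_k^{F^{(1)}}B_k'x^{2^k},\qquad f_k=B_k^{(1)}-B_k'\quad(k\geq1).\]
Then $f_k$ has dimension $2^k$ and weight $1$. It equals $B_k^{(1)}-B_k$ plus a polynomial over $L$ in $B_0,\dots,B_{k-1}$. Since $\psi\circ\exp_F=\exp_{F^{(1)}}$, the equivariant surjection $T\to\cQ$ with $B_k\mapsto\beta_k$ kills every $f_k^{(j)}$.

\begin{df}
Let $q$ divide $\ell$, and put $\ell'=\ell/q$ and $h'=\ell'm$. Define
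\[S_q=\F[t_i^{(j)}:1\leq i\leq m,\ j\in\mathbb Z/\ell'],\qquad T_q=S_q[e,\ B_k^{(j)}:k\geq1,\ j\in\mathbb Z/\ell'].\]
Reducing superscripts gives equivariant ring maps $T\to T_1\to T_q$, where $S_1=R_*/2$. Let $\cK_q$ be the Koszul complex of $T_q$ on the elements $f_k^{(j)}$, for $k\geq1$ and $j\in\mathbb Z/\ell'$.
\end{df}

The affine space $\Spec S_q$ has dimension $h'$. It is the locus in $\Spec S_1$ fixed by the subgroup of order $q$ in $G/C_2$. Over it, $F$ has an automorphism and an endomorphism
\[\theta=\psi^{(\ell'-1)}\circ\dots\circ\psi^{(0)},\qquad \varpi=\theta-_F\mathrm{id},\]
and $\theta^q=[-1]_F$ by (R2). At a field-valued point, let $\hgt\varpi\geq1$ denote the height of this endomorphism. The case $q=1$ of the next lemma is essentially \cite[\S3.1]{CH}.

\begin{lem}\label{lem:height}
At every point of $\Spec S_q$ other than the origin, $\hgt\varpi\leq h'$. For $1\leq i\leq h'$, the locus $\{\hgt\varpi\geq i\}$ has dimension $h'-i+1$. If $D$ is admissible, the intersection of this locus with $\{D=0\}$ has dimension $h'-i$.
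\end{lem}

\begin{proof}
In $\Zt[\zeta]/(\zeta^q+1)$, the element $(\zeta-1)^q$ is $2$ times a unit. So $F$ has height $q\cdot\hgt\varpi$ at every point.

Suppose that $\hgt\varpi>h'$ at some point. Then each $2$-typical law $F^{(j)}$ has height greater than $h'$, so it is additive modulo terms of degree $\geq2^{h'+1}$. Modulo $x^{2^{h'+1}}$, we therefore have
\[\psi^{(j)}(x)\equiv\sum_{i\leq m}t_i^{(j)}x^{2^i}\qquad\text{and}\qquad\theta(x)\equiv x.\]
The composite of these $\ell'$ polynomials has degree at most $2^{h'}$, so it is equal to $x$. Each of them thus has degree one, and the point is the origin.

Let $u_i\in S_q$ be the coefficient of $x^{2^i}$ in $\varpi$. The locus $\{\hgt\varpi\geq i\}$ is cut out by $u_1,\dots,u_{i-1}$. We have just shown that $u_1,\dots,u_{h'}$ is a homogeneous system of parameters. At a nonzero point where $u_1,\dots,u_{h'-1}$ vanish, $F$ has height $qh'=h$, so $D\neq0$. Hence $u_1,\dots,u_{h'-1},D$ is also a system of parameters. The dimension formulas follow.
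\end{proof}

\begin{prop}\label{prop:koszul}
In weights $w<m$, we have $H_i(\cK_q)=0$ for $i>0$, and every admissible $D$ acts injectively on $H_0(\cK_q)$.
\end{prop}

\begin{proof}
We first work away from the origin of $\Spec S_q$. Fix $k\geq1$, and keep only the variables $B_a^{(j)}$ and the equations $f_a^{(j)}=0$ with $a\leq k$. This gives $k\ell'$ equations on an affine space of dimension $h'+1+k\ell'$. They say that
\[B^{(j+1)}(x)\equiv\psi^{(j)}(B^{(j)}(x))\pmod{x^{2^k+1}}.\]
So a solution is determined by a point of $\Spec S_q$ and by $B_0,\dots,B_k$, and it satisfies $\varpi(B(x))\equiv0$ modulo $x^{2^k+1}$. At a point where $\hgt\varpi=i$, this forces $B_a=0$ for $a\leq k-i$. The fiber over that point has dimension at most $i$.

By Lemma~\ref{lem:height}, the solutions away from the origin have dimension at most $h'+1$. Those with $D=0$ have dimension at most $h'$. In both cases the codimension is at least the number of equations. Polynomial rings are Cohen--Macaulay, so both Koszul complexes are acyclic in positive degrees after inverting any variable $\tau=t_i^{(j)}$. Letting $k\to\infty$, we find that $\cK_q[\tau^{-1}]$ has homology only in degree zero, and that $D$ is injective on it.

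Now let $\check C$ be the \v{C}ech complex of $S_q$ on the $h'$ variables $\tau$. The fiber of $S_q\to\check C$ has a single cohomology group, spanned by the monomials with all exponents negative. These have weight at least $h'\geq m$. The complex $\cK_q$ is free over $S_q$ on generators of nonnegative weight. Hence
\[\cK_q\longrightarrow\check C\otimes_{S_q}\cK_q\]
is a quasi-isomorphism in weights $w<m$. By the previous paragraph, the homology of the target is the \v{C}ech cohomology of $H_0(\cK_q)$. It vanishes in positive homological degrees, and in degree zero it embeds in $\bigoplus_\tau H_0(\cK_q)[\tau^{-1}]$. Both claims follow.
\end{proof}

\begin{cor}\label{cor:tor}
The Koszul complex of $T$ on the $f_k^{(j)}$, $0\leq j<\ell$, is a free resolution of $\cQ$ over $A_*$. Hence
\[\bar\cQ:=\cQ\otimes_{A_*}R_*/2=H_0(\cK_1),\]
and $\Tor_i^{A_*}(\cQ,R_*/2)$ vanishes in weights $w\leq0$ for $i>0$.
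\end{cor}

\begin{proof}
The complex is obtained by free base change from the same complex over $L$. In a fixed dimension and weight, the complex over $L$ is a bounded complex of finitely generated free $\Zt$-modules. Its reduction modulo $2$ agrees with $\cK_1$, formed for a sufficiently large value of $m$. By Proposition~\ref{prop:koszul}, it is acyclic in positive degrees and its $H_0$ is torsion-free.

For each $k$, the linear forms $B_k^{(j+1)}-B_k^{(j)}$, $0\leq j<\ell$, have determinant $\pm2$. So the equations can be solved rationally for all the $B_k^{(j)}$, and the surjection $T/(f_k^{(j)})\to\cQ$ is a rational isomorphism. Its source is torsion-free, so it is an isomorphism.
\end{proof}

\subsection{Assembling the strata}
Put $\bar G=G/C_2$. For an $\F[\bar G]$-module $U$ and a subgroup $K\subseteq\bar G$, the \emph{Brauer quotient} $U[K]$ is $U^K$ modulo transfers from proper subgroups. If $U$ is the permutation module $\F I$, then $U[K]=\F I^K$. The following fact is standard; compare \cite{Bouc}.

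\begin{lem}\label{lem:brauer}
Let $I$ and $J$ be finite $\bar G$-sets. Suppose that an equivariant map $\alpha\colon\F I\to\F J$ is injective on all Brauer quotients. Then there is a $\bar G$-subset $J'\subseteq J$ such that $\F I\oplus\F J'\to\F J$ is an isomorphism.
\end{lem}

\begin{proof}
Let $I_K$ and $J_K$ be the sets of points with stabilizer exactly $K$. The sum of the elements of $\bar G/K$ maps $\F I^K$ onto the socle of $\F I_K$, which is spanned by the orbit sums. The same holds for $J$. So the diagonal block $\F I_K\to\F J_K$ of $\alpha$ is injective on socles.

Choose orbits in $J_K$ whose sums span a complement to the image of the socle, and let $J'$ be the union of these orbits over all $K$. The diagonal blocks of $\F I\oplus\F J'\to\F J$ are maps of free $\F[\bar G/K]$-modules that are bijective on socles. So they are isomorphisms. The modules $\F[\bar G/K]$ are indecomposable and pairwise nonisomorphic, so the other blocks lie in the radical of the module category. The whole map is therefore an isomorphism.
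\end{proof}

\begin{prop}\label{prop:basis}
For each $w\leq0$ there is a $\bar G$-stable set $\cM_w$ of monomials in $T_1$ that maps to a basis of the weight $w$ part $\bar\cQ_w$. If $D$ is admissible of degree $c\rho$, then there is a $\bar G$-subset $\cM'\subseteq\cM_{w-c\ell}$ such that $D\cM_w\sqcup\cM'$ is a basis of $\bar\cQ_{w-c\ell}$.
\end{prop}

\begin{proof}
Let $K\subseteq\bar G$ have order $q$. The function $\Nm(y)=\prod_{g\in K}gy$ is additive modulo proper transfers, so it defines a ring map $T_1\to T_1[K]$. The target is the polynomial ring on $e$ and the norms of the other variables. Thus $\Nm$ factors through an embedding $T_q\to T_1[K]$ that multiplies weights by $q$, and $T_1[K]$ is free over $T_q$ on $1,e,\dots,e^{q-1}$. Since $\Nm(D)=D^q$, Proposition~\ref{prop:koszul} gives the following statement.
\begin{itemize}
\item[$(*)$] In weights $\leq0$, the Koszul complex of $T_1[K]$ on the elements $\Nm(f_k^{(j)})$, $j\in\mathbb Z/\ell'$, is acyclic in positive degrees, and $D$ is injective on its $H_0$.
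\end{itemize}

Let $\Xi=\F[\xi_k^{(j)}:k\geq1,\ j\in\mathbb Z/\ell]$ act on $T_1$ through $\xi_k^{(j)}\mapsto f_k^{(j)}$. Then $\Xi[K]$ is polynomial on the norms of these variables. We construct $\cM=\coprod_{w\leq0}\cM_w$, by induction on dimension, so that
\begin{equation}\label{eq:free}
\Xi\otimes\F\cM\longrightarrow T_1
\end{equation}
is bijective in weights $\leq0$.

Suppose that the part $\cM_{<d}$ of dimension less than $d$ has been chosen, and fix $w\leq0$. Consider the map of $\Xi[K]$-modules
\[\Xi[K]\otimes\F(\cM_{<d})^K\longrightarrow T_1[K].\]
It is bijective in dimensions $<d$ and weights $\leq0$. The generators of $\Xi[K]$ have positive dimension and positive weight. So in bidegree $(d,w)$, the induced map of Koszul complexes is bijective in positive homological degrees. The Koszul complex of the source is exact in this bidegree, because the source is free on generators of smaller dimension. Hence the kernel in bidegree $(d,w)$ is $H_1$ of the Koszul complex of the target, which is zero by $(*)$. This holds for all $K$, and each bidegree is finite-dimensional. Lemma~\ref{lem:brauer} supplies the required monomials in bidegree $(d,w)$.

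By \eqref{eq:free}, the set $\cM$ is a basis of $\bar\cQ$ in weights $\leq0$. Taking Brauer quotients in \eqref{eq:free} shows that $\bar\cQ[K]$ is the module $H_0$ of $(*)$ in these weights. So multiplication by $D$ is injective on all Brauer quotients, and Lemma~\ref{lem:brauer} gives $\cM'$.
\end{proof}

\section{The retraction}\label{sec:retraction}

\subsection{Underlying homology}
Homology has coefficients in $\Zt$ unless stated otherwise, and $QH_*$ denotes indecomposables. We use the following theorem of Wilson \cite[Theorem~3.3]{Wil73} and Ravenel--Wilson \cite[Corollary~4.7]{RW}. For every integer $w$, the algebra $H_*(\Oz\Sigma^{2w}MU)$ is polynomial on generators of even degree. Its indecomposables are spanned by circle products of one class $[a]$, $a\in MU_*$, with classes coming from $\widetilde H_*(\CP)$ under the orientation.

Let $M$ be a nonequivariant $A$-module with even homotopy, and give $\pi_{2i}M$ dimension $0$ and weight $-i$. For $d\geq1$, let $\cQ_d(M)$ be the part of $\cQ\otimes_{A_*}\pi_*M$ of dimension $d$ and weight $0$. Setting $e=1$, and stabilizing, give natural rational isomorphisms
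\begin{equation}\label{eq:rational}
\cQ_d(M)\longrightarrow\pi_{2d}M\otimes\mathbb Q=H_{2d}(M;\mathbb Q)\longleftarrow QH_{2d}(\Oz M).
\end{equation}

\begin{lem}\label{lem:homology}
Suppose that $\pi_*M$ is even, bounded below, and finitely generated and free over $\Zt$ in each degree. Suppose also that $\Tor^{A_*}_i(\cQ,\pi_*M/2)$ vanishes in weight $0$ for $i>0$. Then $H_*(\Oz M)$ is polynomial on generators of even degree, and the two maps in \eqref{eq:rational} are injective with the same image.
\end{lem}

\begin{proof}
If $M$ is free over $A$, then it is a wedge of even suspensions of $MU$. The orientation carries the generator of $H_{2i}(\CP)$ to the coefficient of $x^i$ in the exponential, and circle products stabilize to ordinary products. So the lemma is the theorem just quoted.

In general, we fix $k$ and prove the statement through degree $k$, by descending induction on the connectivity of $M$. There is nothing to prove if $M$ is $k$-connected. Otherwise choose a cofiber sequence $M'\to M''\to M$ with $M''$ free of finite type, such that $\pi_*M''\to\pi_*M$ is surjective and is bijective in the lowest degree. Then $M'$ is more highly connected than $M$.

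The short exact sequence of homotopy groups remains exact modulo $2$, and $\cQ$ is torsion-free. The long exact sequence of $\Tor$ shows that $M'$ satisfies the hypotheses, and that $\cQ_d(M')/2\to\cQ_d(M'')/2$ is injective. So $\cQ_d(M')\to\cQ_d(M'')$ is a split injection of free $\Zt$-modules, with cokernel $\cQ_d(M)$.

By induction, through degree $k$ the algebra $H_*(\Oz M'')$ is polynomial over $H_*(\Oz M')$, on generators that lift bases of the $\cQ_d(M)$. Consider the bar spectral sequence
\[\Tor^{H_*(\Oz M')}\big(H_*(\Oz M''),\Zt\big)\Longrightarrow H_*(\Oz M).\]
In internal degrees $\leq k$ it is concentrated on the zero line. This gives the statement for $M$ through degree $k$.
\end{proof}

For $j\geq0$, put $X_j=\Oz\Sigma^{-j\rho}R$. By Corollary~\ref{cor:tor} and Lemma~\ref{lem:homology}, the algebra $H_*(X_j)$ is polynomial, and $QH_{2d}(X_j)/2$ is the part of $\bar\cQ_{-j\ell}$ of dimension $d$. This identification is $G$-equivariant, since orientation signs disappear modulo $2$. An admissible $D$ of degree $c\rho$ gives an infinite loop map
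\[\delta\colon X_j\longrightarrow X_{j+c},\]
which induces multiplication by $D$ on indecomposables.

\subsection{Equivariant cells}
The \emph{Hurewicz image} of a map from a sphere to $A\wedge X$ will mean the underlying class in $H_*(X)$ obtained from the Thom map $A\to H\Zt$.

\begin{lem}\label{lem:realize}
Let $w=-j\ell$, and let $\mu\in\cM_w$ have dimension $d\geq1$ and stabilizer $K\subseteq G$ of order $2q$. Then there is a $K$-map $S^{(d/q)\rho_K}\to A\wedge X_j$ whose Hurewicz image in $QH_{2d}(X_j)/2$ is $\mu$.
\end{lem}

\begin{proof}
The monomial $\mu$ is a power of $e$ times a product of norms of the other variables. Since $q$ divides $w$, it also divides the exponent of $e$. So $\mu=\prod_{g\in K/C_2}g\nu$ for a monomial $\nu$ of dimension $d/q$ and weight $w/q$. Regard $\nu$ as an element of $\cQ$, and write it as a finite sum of terms $a\,b_{i_1}\cdots b_{i_s}$ with $a\in A_*$ and $s\geq1$.

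Give $\CP$ the conjugation action. The Real orientation $\bar x$ splits $A\wedge\CP$ as $\bigvee_{i\geq1}\Sigma^{i\rho_{C_2}}A$. The $i$th summand has as Hurewicz image the generator of $H_{2i}(\CP)$, which $\bar x$ sends to $b_i$. To each term, attach the $C_2$-space $(\CP)^{\wedge s}$, the cohomology class $\bar a\,\bar x_1\cdots\bar x_s$, and the product of the summands indexed by $i_1,\dots,i_s$. Taking the wedge over all terms, we obtain a pointed $C_2$-space $Z$ and $C_2$-maps
\[\alpha\colon\Si Z\to\Sigma^{(w/q)\rho_{C_2}}A,\qquad\zeta\colon S^{(d/q)\rho_{C_2}}\to A\wedge Z.\]
The spaces $Z$ and $Z^{C_2}$ are connected, and $\alpha$ carries the Hurewicz image of $\zeta$ to $\nu$.

Apply $N_{C_2}^K$, followed by the multiplication $N_{C_2}^KA\to A$. As a $K$-representation, $-j\rho=(w/q)\rho_K$. So we obtain $K$-maps
\[\alpha'\colon\Si N_{C_2}^KZ\to\Sigma^{-j\rho}A,\qquad\zeta'\colon S^{(d/q)\rho_K}\to A\wedge N_{C_2}^KZ,\]
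and $\alpha'$ carries the Hurewicz image of $\zeta'$ to $\pm\prod_gg\nu$. All fixed point spaces of $N_{C_2}^KZ$ are connected. Thus $\alpha'$, followed by $A\to R$, is adjoint to a $K$-map $N_{C_2}^KZ\to X_j$. The image of $\zeta'$ under this map is the required class.
\end{proof}

\begin{prop}\label{prop:cells}
There are wedges of slice cells $\widehat W$ and $\widehat W'$, and Borel equivalences of $A$-modules
\[A\wedge\widehat W\simeq A\wedge X_j,\qquad A\wedge(\widehat W\vee\widehat W')\simeq A\wedge X_{j+c},\]
under which $A\wedge\delta$ is the inclusion of the first summand.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:realize} to one monomial in each orbit of positive dimension in $\cM_{-j\ell}$, and take the $G$-translates of the resulting maps. Their Hurewicz images are polynomial generators of $H_*(X_j)$. For $X_{j+c}$, take the images of these maps under $\delta$, together with the maps obtained in the same way from the set $\cM'$ of Proposition~\ref{prop:basis}. By that proposition, we again obtain polynomial generators.

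The spectrum $A\wedge(X_j)_+$ is a commutative algebra in spectra with $G$-action, so it has Borel norms. The map $\delta$ induces a map of such algebras. We now form monomials as in \cite[\S2.4]{HHR}. A monomial in the generators with stabilizer $H$ is a product of norms $N_{H\cap K}^H$ of generators, where $K$ is the stabilizer of the generator in question. Each such $K$ contains $C_2$, and regular representations restrict and induce to multiples of regular representations. So the monomial is realized by a Borel $H$-map $S^{i\rho_H}\to A\wedge(X_j)_+$, with $H$ nontrivial.

Take one slice cell for each orbit of nonconstant monomials, and project to $A\wedge X_j$. This defines $A\wedge\widehat W\to A\wedge X_j$. The underlying map becomes an equivalence after applying $H\Zt\wedge_A(-)$, and both modules are bounded below. So it is a Borel equivalence. The same construction applies to $X_{j+c}$, with $\widehat W'$ indexed by the monomials that involve a generator from $\cM'$.
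\end{proof}

\begin{thm}[Retraction]\label{thm:retraction}
Let $D$ be admissible of degree $c\rho$. For each $j\geq0$, the map $\delta\colon X_j\to X_{j+c}$ has a retraction up to pointed $G$-homotopy. So does $\Oz R\to\Oz D^{-1}R$.
\end{thm}

\begin{proof}
The counit $\Si X_j\to\Sigma^{-j\rho}R$ extends to an $A$-module map
\[\varepsilon\colon A\wedge X_j\to\Sigma^{-j\rho}R.\]
On each cell of $\widehat W$, it induces an equivariant map of underlying homotopy groups. By Lemma~\ref{lem:lift}, there is a $G$-map $\widehat W\to\Sigma^{-j\rho}A$ whose composite to $\Sigma^{-j\rho}R$ agrees with $\varepsilon$ on every underlying sphere. Extend it by zero over $\widehat W'$. Proposition~\ref{prop:cells} turns this into a Borel map
\[\Si X_{j+c}\longrightarrow A\wedge X_{j+c}\longrightarrow\Sigma^{-j\rho}A.\]
The target is cofree by (R1), so this is a map of genuine $G$-spectra. Composing with $A\to R$ and taking the adjoint gives a pointed $G$-map $\phi\colon X_{j+c}\to X_j$.

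The maps $\phi\delta$ and $\mathrm{id}_{X_j}$ correspond to two $A$-module maps $A\wedge X_j\to\Sigma^{-j\rho}R$. By construction these agree on an underlying $A$-module basis. So $\phi\delta$ is nonequivariantly homotopic to the identity. The slices of $\Sigma^{-j\rho}R$ are pure, by (R3) and \cite[Corollary~4.25]{HHR}. By Corollary~\ref{cor:rigid}, $\phi\delta$ is a $G$-equivalence, and $(\phi\delta)^{-1}\phi$ is a retraction of $\delta$.

Finally, $\Oz D^{-1}R$ is the telescope of $X_0\to X_c\to X_{2c}\to\cdots$. The composites of the retractions are homotopy compatible maps to $X_0$. They define a map from the telescope that restricts to the identity on $X_0$.
\end{proof}

Together with Theorem~\ref{thm:invariance}, this proves Theorem~\ref{thm:D}. It also gives the following statement.

\begin{cor}\label{cor:injective}
Let $D$ be admissible of degree $c\rho$, and let $t\geq1$. For all $k$ and all $H\subseteq G$, multiplication by $D$ induces an injection $\pi_k^HP_tR\to\pi_k^HP_t(\Sigma^{-c\rho}R)$.
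\end{cor}

\section{The vanishing line and the \texorpdfstring{$K(h)$}{K(h)}-localization}\label{sec:consequences}

Let $\sigma$ be the sign representation of $C_2$, and put $W=\operatorname{Ind}_{C_2}^G\sigma$. The group $G$ acts freely on the unit sphere of $W$, so $\widetilde EG=S^{\infty W}$. Hu and Kriz \cite[Theorem~4.11]{HK} show that $a_\sigma^{2^{h+1}-1}\bar v_h=0$ in $\pi_\star^{C_2}BP_{\mathbb R}$. Following the idea of \cite{DLS}, we take norms and obtain
\begin{equation}\label{eq:euler}
a_W^{2^{h+1}-1}z_h=0\quad\text{in }\pi^G_\star A.
\end{equation}

\begin{thm}[Vanishing Line]\label{thm:vanishing}
Write $N=N_{h,G}$. For all $H\subseteq G$, $t\geq1$, and $k<t$, the map
\[\iota\colon\pi_k^HP_{t+N-1}R\longrightarrow\pi_k^HP_tR\]
is zero. Consequently, the integer-graded slice spectral sequence of $R$ has $\mathcal E_{N+1}=\mathcal E_\infty$, and this page is zero in filtrations $s\geq N$.
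\end{thm}

\begin{proof}
Let $V=(2^h-1)\rho$ be the degree of $z_h$, so that $|V|=N-1$. Put $Y=P_{t+N-1}R$. Then $\Sigma^{-V}Y=P_t(\Sigma^{-V}R)$ by \cite[Corollary~4.25]{HHR}. Since $A\geq0$, we have $A\wedge Y\geq t+N-1$ by \eqref{eq:HY}. So the action of $A$ on $R$ lifts to a map $A\wedge Y\to Y$, and $z_h$ defines a map $z\colon Y\to\Sigma^{-V}Y$. The composite
\[Y\longrightarrow P_tR\xrightarrow{\ P_t(z_h)\ }P_t(\Sigma^{-V}R)=\Sigma^{-V}Y\]
is homotopic to $z$. Indeed, both maps lift the same map $Y\to\Sigma^{-V}R$, and such a lift is unique because $Y\geq t$.

By \eqref{eq:euler}, the composite of $z$ with $\Sigma^{-V}Y\to\widetilde EG\wedge\Sigma^{-V}Y$ is null. The latter map is injective on $\pi_k^H$ for $k<t$, because its fiber $EG_+\wedge\Sigma^{-V}Y$ is $t$-connective. This is the estimate behind \cite[Corollary~3.4]{MSZ}. So $z$ is zero on $\pi_k^H$. The map $P_t(z_h)$ is injective on $\pi_k^H$ by Corollary~\ref{cor:injective}, and therefore $\iota=0$.

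We turn to the spectral sequence. There are no negative stems, and stem $0$ consists of permanent cycles in filtration $0$. Let $y\in\pi_k^HP^t_tR$ be nonzero with $k\geq1$, so that $t\geq k$. Suppose that $y$ survives to $\mathcal E_{N+1}$. Then its boundary in $\pi^H_{k-1}P_{t+1}R$ lifts to $\pi^H_{k-1}P_{t+N}R$, so it is zero by the first part. Hence $y$ is a permanent cycle, and it lifts to $\pi_k^HP_tR$. If also $s=t-k\geq N$, then $k<t-N+1$, so this lift maps to zero in $\pi_k^HP_{t-N+1}R$. Thus $y$ is hit by a differential of length at most $N$.
\end{proof}

\begin{exam}
Let $G=C_8$ and $m=1$, so that $R$ is the connective model of the theory used to detect the Kervaire classes. Then $h=4$ and $N_{h,G}=121$. The integer-graded slice spectral sequence has $\mathcal E_{122}=\mathcal E_\infty$, and every element of $\pi_*^{C_8}R$ is detected in filtration at most $120$.
\end{exam}

For Theorem~\ref{thm:B} we need a finiteness statement. Call an $A$-module $M$ \emph{$\Lambda$-finite} if, for all $k\in\mathbb Z$ and $H\subseteq G$, the $\Lambda$-module
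\[\pi^H_{k+*\rho}M=\bigoplus_{j\in\mathbb Z}\pi_k^H\Sigma^{-j\rho}M\]
is finitely generated. Since $\Lambda$ is Noetherian, this property is preserved by cofibers.

\begin{lem}\label{lem:finite}
The module $R$ is $\Lambda$-finite.
\end{lem}

\begin{proof}
By \eqref{eq:zi} and Lemma~\ref{lem:height} with $q=1$, the ring $R_*/(2,z_1,\dots,z_h)$ is finite. So $R_*$ is finitely generated over $\Lambda$.

Filter $\pi^H_{k+*\rho}R$ by the slice towers of the spectra $\Sigma^{-j\rho}R$. This is a filtration by $\Lambda$-submodules. The slices $Y_{t,j}=P^t_t\Sigma^{-j\rho}R$ are pure. The sphere $S^{i\rho_K}$ has its cells in dimensions between $i$ and $i|K|$, so $\pi_k^HY_{t,j}=0$ unless $|t|\leq|G|\cdot|k|$. It therefore suffices to show that $\bigoplus_j\pi_k^HY_{t,j}$ is finitely generated for each $t$.

Let $Y$ range over the finitely many pure $t$-slices with a single slice cell. Each $Y_{t,j}$ is a wedge of these, so evaluation gives a surjection of $\Lambda$-modules
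\[\bigoplus_Y\Big(\pi_k^HY\otimes\bigoplus_j[Y,Y_{t,j}]^G\Big)\longrightarrow\bigoplus_j\pi_k^HY_{t,j}.\]
Each $\pi_k^HY$ is finitely generated over $\Zt$. By Lemma~\ref{lem:pure}, each $\bigoplus_j[Y,Y_{t,j}]^G$ embeds in $R_*$, so it is finitely generated over $\Lambda$.
\end{proof}

\begin{thm}[Detection]\label{thm:detection}
For every $H\subseteq G$, the map $\pi_*(R^H)\to\pi_*L_{K(h)}(R^H)$ is injective.
\end{thm}

\begin{proof}
Let $y\in\pi_k^HR$ be nonzero. No admissible $D$ annihilates $y$. For $k\geq1$ this is Corollary~\ref{cor:injective} with $t=1$. For $k=0$ it holds because $\pi_0^HR=\Zt$ embeds in the domain $R_*$, where $D\neq0$ by Lemma~\ref{lem:height}. The annihilator of $y$ is a homogeneous ideal of $\Lambda$, so it lies in $\mathfrak p$. Thus $y$ is nonzero in the localization $(\pi^H_{k+*\rho}R)_{\mathfrak p}$.

Put $z_0=2$ and $M_0=R$. We construct $\Lambda$-finite modules
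\[M_{i+1}=M_i/z_i^{a_i},\qquad 0\leq i\leq h-1,\]
such that $y$ remains nonzero in $(\pi^H_{k+*\rho}M_{i+1})_{\mathfrak p}$. Given $M_i$, the kernel of $\pi^H_{k+*\rho}M_i\to\pi^H_{k+*\rho}(M_i/z_i^a)$ consists of the multiples of $z_i^a$. Since $z_i\in\mathfrak p$, Krull's intersection theorem over $\Lambda_{\mathfrak p}$ shows that $y$ is not such a multiple in the localization when $a$ is large. Take $a_i$ to be such an exponent.

Let $M=z_h^{-1}M_h$. Since $z_h\notin\mathfrak p$, the image of $y$ in $\pi_k^HM$ is nonzero. By \eqref{eq:euler}, a power of $a_W$ acts on $M$ by a null map. So $M^{\widetilde EG}$ is contractible, and $M^H\simeq M^{hH}$.

The underlying spectrum of $M$ is an $MU$-module. On its homotopy $v_h$ acts invertibly, because $v_h$ divides $z_h$. By \eqref{eq:zi}, a power of the ideal $(2,v_1,\dots,v_{h-1})$ acts as zero. The $K(h)$-localization of an $MU$-module is obtained by inverting $v_h$ and completing at this ideal \cite{GM}. So the underlying spectrum of $M$ is $K(h)$-local, and hence so is the homotopy limit $M^{hH}$. The map $R^H\to M^H$ therefore factors through $L_{K(h)}(R^H)$, and $y$ is nonzero there.
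\end{proof}

\end{document}
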